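\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tP}{\tilde{\Psi}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\allowdisplaybreaks
\begin{document}
\title[Aronson-B\'enilan estimates on graphs]{Aronson-B\'enilan and Harnack estimates on graphs without curvature conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the graphs of bounded geometry on which the porous medium equation admits an Aronson-B\'enilan estimate, with a possibly reduced gradient term and a sub-universal decay rate. They are exactly the volume doubling graphs on which $\|\nabla f\|_\infty^2\le C\|f\|_\infty\|Lf\|_\infty$. On these graphs the estimate and the resulting Harnack inequality hold for every $m>1$ and every positive solution. Examples are all lattices, all Cayley graphs of polynomial growth and all graphs of nonnegative Bakry-\'Emery curvature. We also show that on $\Z$ the estimate with the full gradient term is true for $1<m\le 4/3$ and false for $m\ge2$.
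\end{abstract}
\maketitle

\section{Introduction}
Let $u$ be a positive solution of the porous medium equation (PME) $\partial_tu=\Delta u^m$, $m>1$, on $\R^N$. Aronson and B\'enilan \cite{AB} proved that the pressure $v=\frac{m}{m-1}u^{m-1}$ satisfies
\[
-\Delta v\le \frac{N}{2+N(m-1)}\,\frac1t,\quad t>0 .
\]
This is the nonlinear counterpart of the Li-Yau inequality \cite{LY}; see \cite{LNV} for manifolds. It can be written as $\partial_tv\ge|\nabla v|^2-\mu v/t$ with a constant $\mu<1$, and integrating it gives a Harnack inequality \cite{AuB}.

We study such estimates on graphs. Let $X$ be a countable set with at least two points, and let $k:X\times X\to[0,\infty)$ be symmetric and zero on the diagonal. We write $x\sim y$ if $k(x,y)>0$. Throughout, this graph is assumed to be connected and of \emph{bounded geometry}: for some $K\ge1$,
\[
\sum_{y}k(x,y)\le K\quad (x\in X),\qquad k(x,y)\ge 1/K\quad(x\sim y).
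\]
With $Lf(x)=\sum_yk(x,y)(f(y)-f(x))$, we consider positive solutions of
\begin{equation}\label{PME}
\partial_tu=Lu^m\quad\text{on }(0,\infty)\times X .
\end{equation}
They are automatically smooth in $t$. By \cite[Proposition 2.2]{KZ}, the pressure solves $\partial_tv=(m-1)vLv+\tP(v)$, where the substitute for $|\nabla v|^2$, denoted there by $\tP^{(m)}_\Upsilon(v)$, is given by
\begin{equation}\label{psi}
\frac{\tP(v)}{(m-1)v}(x)=u(x)^{m-1}\sum_yk(x,y)\,\psi\Big(\frac{u(y)}{u(x)}\Big),\qquad \psi(r)=r^m-1-\tfrac{m}{m-1}(r^{m-1}-1).
\end{equation}
Note that $\psi\ge0$.

Building on work for the discrete heat equation \cite{BHL,DKZ}, Kr\"ass and Zacher \cite{KZ} introduced curvature-dimension conditions $CD_{m,\alpha}(0,d)$, $\alpha\in[0,1]$. Their main result \cite[Theorem 5.1]{KZ} states that on a \emph{finite} graph this condition implies
\begin{equation}\label{AB}
-\Big(Lv+\alpha\frac{\tP(v)}{(m-1)v}\Big)\le\frac dt .
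\end{equation}
An equivalent form, with $\mu=(m-1)d$, is
\begin{equation}\label{DH}
\partial_tv\ge(1-\alpha)\tP(v)-\frac{\mu}{t}\,v .
\end{equation}
If $\alpha<1$, this leads to a Harnack inequality \cite[Theorem 6.3]{KZ}, which up to the value of the constant reads
\begin{equation}\label{H}
t_1^\mu v(t_1,x_1)\le t_2^\mu v(t_2,x_2)+C\,\frac{t_2^\mu\, d(x_1,x_2)^2}{t_2-t_1},\quad 0<t_1<t_2,\ x_1,x_2\in X.
\end{equation}
Here $d(x_1,x_2)$ is the graph distance. The condition with $\alpha<1$ was verified in \cite{KZ} for complete graphs, and for the square when $m=2$. For $\Z$ it was obtained only with $\alpha=1$, where the gradient term disappears. Both the Aronson-B\'enilan estimate on $\Z$ and the condition $CD_m(0,d)=CD_{m,0}(0,d)$ on $\Z$ for $m<2$ were left open. Discrete estimates for other schemes on the line can be found in \cite{DR,DM}.

Our main result replaces the curvature condition by a necessary and sufficient one. Suppose that the graph is volume doubling and satisfies
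\[
\|\nabla f\|_\infty^2\le C\|f\|_\infty\|Lf\|_\infty .
\]
We prove that for every $m>1$ the estimates \eqref{DH} and \eqref{H} hold with some $\alpha=\mu<1$ (Theorem \ref{thmAB}). The graph may be infinite, and no growth condition is imposed on $u$. Conversely, \eqref{H} for a single $m$ and some $\mu<1$ implies both geometric conditions (Theorem \ref{thmEq}). The value $\mu=1$ is the natural threshold: $\alpha=\mu=1$ is the bound of B\'enilan and Crandall \cite{BC}, which for bounded solutions follows from homogeneity alone. In particular, we obtain Aronson-B\'enilan and Harnack estimates on $\Z^N$ for all $N$ and all $m>1$. Unlike those in \cite{KZ}, our constants are not explicit.

The parameter $\alpha$ cannot be removed from this result. On $\Z$, the estimate $-Lv\le d/t$ fails for every $m\ge2$ and every $d$ (Theorem \ref{thmNeg}). On the other hand, both this estimate and $CD_m(0,d)$ hold on $\Z$ for $1<m\le4/3$ (Theorem \ref{thmPos}). We do not decide whether $\alpha=0$ is admissible on $\Z$ for $4/3<m<2$.

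The closest results that we know concern the linear heat equation. Baudoin and Yang \cite[Theorem C]{BY} characterise the Li-Yau inequality on strongly local Dirichlet spaces by volume doubling and a semigroup gradient bound. Theorem \ref{thmEq} is a nonlinear and discrete counterpart of their theorem. Ding, Liu and Zhou \cite{DLZ} prove a Li-Yau inequality on graphs of nonnegative Bakry-\'Emery curvature. The link between gradient bounds for the semigroup and for the Poisson equation is developed in \cite{CJKS}.

For $m>1$ the difficulty is that the diffusivity $u^{m-1}$ is controlled neither from above nor from below. We use homogeneity to make the solution monotone in time, and show that its time derivative at one point controls the time derivative at all earlier scales, without loss. Summing over the scales then bounds the gradient.

Section 2 contains the geometric conditions, examples and the linear estimates. Monotonicity in time is proved in Section 3 and the Aronson-B\'enilan estimate in Section 4. Section 5 treats the Harnack inequality and the converse, and Section 6 the case $\alpha=0$ on $\Z$.

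\section{Geometric conditions and positive examples}
We write $B(x,r)=\{y:d(x,y)\le r\}$, $V(x,r)=\#B(x,r)$ and $|\nabla f|(x)=\max_{y\sim x}|f(y)-f(x)|$. The mean of $f$ over a finite set $B$ is $\av{f}{B}$, and $P_t=e^{tL}$ has kernel $p_t$. The Dirichlet versions on $B$ are $L_B$, $P^B_t$ and $p^B_t$. Functions defined only on $B$ are extended by zero. For $F\ge0$ on $X$ we have $L_B(F|_B)\le LF$ on $B$.

\subsection{Volume doubling and the gradient inequality}
\begin{definition}
The graph satisfies (VD) if $V(x,2r)\le C_DV(x,r)$ for all $x\in X$ and $r>0$. It satisfies (G) if $\|\nabla f\|_\infty^2\le C_G\|f\|_\infty\|Lf\|_\infty$ for all bounded $f$.
\end{definition}

Since $f=P_tf-\int_0^tP_sLf\,ds$, condition (G) follows from the bound
\begin{equation}\label{wBE}
\|\nabla P_tf\|_\infty\le Ct^{-1/2}\|f\|_\infty,\quad t>0 .
\end{equation}

\begin{example}\label{ex}
(i) \emph{Finite graphs.} Both conditions hold, because $\|\nabla f\|_\infty$ is bounded by multiples of both $\|f\|_\infty$ and $\|Lf\|_\infty$.

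(ii) \emph{Cayley graphs of polynomial growth}, e.g.\ $\Z^N$. Here $V(x,r)\asymp(1+r)^D$ for some $D$. By \cite[Theorem 5.1]{HS}, the kernel of $Q^j$, where $Q=I+L/(2K)$, has gradient at most $Cj^{-(D+1)/2}e^{-d(x,y)^2/(Cj)}$. Hence $\|\nabla Q^jf\|_\infty\le Cj^{-1/2}\|f\|_\infty$, and (G) follows from $f=Q^jf-\frac1{2K}\sum_{i<j}Q^iLf$.

(iii) \emph{Graphs satisfying the Bakry-\'Emery condition $CD(0,\infty)$.} They satisfy (VD) by \cite[Theorem 1.1]{GHH} in the unweighted case and by \cite[Theorem 1.1]{DLZ} in general. The inequality $2t\,\Gamma(P_tf)\le P_tf^2$ from \cite{LL} gives \eqref{wBE}.
\end{example}

\subsection{Linear estimates}
From here to the end of Section 4 we assume (VD) and (G). Unless stated otherwise, $c,C>0$ depend only on $m,K,C_D,C_G$. We fix $n>0$ such that
\[
V(x,R)\le C(R/r)^nV(y,r),\quad 0<r\le R,\ d(x,y)\le R.
\]
We also use a standard iteration. If $M\ge0$ is bounded on $[1,2]$, then
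\begin{equation}\label{iter}
M(\sigma)\le\tfrac12M(\sigma')+D(\sigma'-\sigma)^{-n}\ \text{ for all }\sigma<\sigma'\quad\Longrightarrow\quad M(1)\le CD .
\end{equation}
To see this, iterate along $\sigma_j=2-(3/4)^{j/n}$. The next four lemmas are of a familiar type, cf.\ \cite{CJKS,BY}. We prove them because we assume neither a Poincar\'e inequality nor heat kernel bounds.

\begin{lemma}\label{cutoff}
For $x\in X$ and $r\ge1$ there is $\eta:X\to[0,1]$ with $\eta=1$ on $B(x,r)$, $\eta=0$ outside $B(x,2r)$, $|\nabla\eta|\le C/r$ and $|L\eta|\le C/r^2$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a large constant. For $r\le\Lambda$ take $\eta=1_{B(x,r)}$. Otherwise put $\lambda=\Lambda^2/r^2$, $\ell=\sqrt{K/\lambda}\ge1$ and $\xi=\lambda(\lambda-L)^{-1}1_{B(x,3r/2)}$. Then $0\le\xi\le1$ and $|L\xi|\le\lambda$, so $|\nabla\xi|\le C/\ell$ by (G).

Let either $z\in B(x,r)$ and $h=1-\xi$, or $z\notin B(x,2r)$ and $h=\xi$. In both cases $Lh=\lambda h$ on $B(z,r/2)$. For $\zeta$ supported in this ball, summation by parts gives
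\[
\lambda\sum\zeta^2h^2\le\frac12\sum_{y,y'}k(y,y')h(y)^2(\zeta(y)-\zeta(y'))^2 .
\]
Take $\zeta=\min\{1,(s+\ell-d(z,\cdot))_+/\ell\}$ with $s+\ell\le r/2$. Then $S(s)=\sum_{B(z,s)}h^2$ satisfies $S(s)\le\frac12S(s+2\ell)$. Hence $S(\ell)\le Ce^{-c\Lambda}V(z,r)$. If $h(z)>1/4$, then $h\ge1/8$ on $B(z,c\ell)$, so $S(\ell)\ge c\Lambda^{-n}V(z,r)$. This is impossible for large $\Lambda$.

Thus $\xi\ge3/4$ on $B(x,r)$ and $\xi\le1/4$ outside $B(x,2r)$. Take $\eta=\Phi(\xi)$ with a smooth $[0,1]$-valued $\Phi$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac34,1]$. By Taylor's formula, $|L\eta|\le C(|L\xi|+|\nabla\xi|^2)$.
\end{proof}

\begin{lemma}\label{local}
Let $F:X\to\R$ and $B=B(x,r)$. If $r\ge1$, then
\begin{equation}\label{grad}
|\nabla F|(x)\le C\big(r^{-1}\max_B|F|+r\max_B|LF|\big).
\end{equation}
If $F\ge0$, $r>0$ and $0<\eps<1$, then
\begin{equation}\label{mv}
F(x)\le\eps\big(\max_BF+r^2\max_B|LF|\big)+C\eps^{-n}\av FB .
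\end{equation}
\end{lemma}
\begin{proof}
Let $M$ be the maximum of $(r-d(x,y))|\nabla F|(y)$ over $y\in B(x,r-1)$. Let it be attained at $y$, and put $\delta=r-d(x,y)$. If $\delta\le8$, then $M\le16\max_B|F|$. Otherwise let $\eta$ be the cut-off function for $B(y,\delta/8)$. Since $|\nabla F|\le2M/\delta$ on $B(y,\delta/2)$,
\[
|L(\eta F)|\le\max_B|LF|+C\delta^{-2}\big(\max_B|F|+M\big).
\]
Applying (G) to $\eta F$ gives $M^2\le C\max_B|F|\,(r^2\max_B|LF|+\max_B|F|+M)$. This implies \eqref{grad}.

For \eqref{mv}, let $y$ minimise $F$ on $B(x,c\eps r)$, with a small $c\le1/2$. Then $F(y)\le C\eps^{-n}\av FB$. If $y\ne x$, then $r\ge2$, and we sum \eqref{grad}, with radius $r/2$, along a shortest path from $x$ to $y$.
\end{proof}

\begin{lemma}\label{kernel}
We have $p_t(x,x)\le C/V(x,\sqrt t)$. Moreover, there are constants $A\ge4$ and $\theta\in(0,1)$ such that, for $r\ge1$ and $B=B(x,Ar)$,
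\[
p^B_t(y,z)\ge c/V(x,r),\quad y,z\in B(x,\theta r),\ r^2\le t\le4r^2 .
\]
\end{lemma}
\begin{proof}
By the spectral theorem, both $p$ and $p^B$ satisfy
\begin{equation}\label{spec}
p_t(y,z)+t|\partial_tp_t(y,z)|\le C\big(p_{t/2}(y,y)\,p_{t/2}(z,z)\big)^{1/2}.
\end{equation}
The supremum $M$ of $p_t(x,x)V(x,\sqrt t)$ over $x\in X$ and $t\le T$ is finite. Apply \eqref{mv} to $F=p_t(x,\cdot)$ with $r=\sqrt t$, and use \eqref{spec} and $\sum F\le1$. This gives $M\le C\eps M+C\eps^{-n}$, so $M\le C$ independently of $T$.

Let $\eta$ be the cut-off function for $B(x,Ar/2)$. If $A$ is large, $y\in B(x,r)$ and $t\le2r^2$, then $P^B_t\eta(y)\ge1-Ct/(Ar)^2\ge1/2$. By Cauchy-Schwarz, $p^B_t(y,y)\ge1/(4V(x,Ar))$ for $t\le4r^2$. For $r^2\le t\le4r^2$, the upper bound together with \eqref{spec} and \eqref{grad} gives $|\nabla p^B_t(y,\cdot)|\le C/(rV(x,r))$ on $B(x,r)$. Now choose $\theta$ small.
\end{proof}

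\begin{lemma}\label{CY}
If $F>0$ and $|LF|\le\lambda F$ on $X$, then $|\nabla F|\le C(\sqrt\lambda+\lambda)F$.
\end{lemma}
\begin{proof}
We first show that for $r\ge1$,
\begin{equation}\label{P}
|\nabla F|(x)\le C_0D/r,\qquad\text{where }D=F(x)+r^2\max_{B(x,r)}|LF| .
\end{equation}
For bounded $r$ this follows from
\begin{equation}\label{nb}
F(y)\le K\big(LF(x)+KF(x)\big),\quad y\sim x .
\end{equation}
For large $r$, put $B=B(x,r)$, $\rho=r/A$ and $R=\theta\rho/2$. Since $P^B_{\rho^2}F(x)\le F(x)+\rho^2\max_B|LF|$, Lemma \ref{kernel} gives $\av F{B(x,2R)}\le CD$. Apply \eqref{mv} with $\eps=1/2$ and radius $(\sigma'-\sigma)R$ at the points of $B(x,\sigma R)$. Then \eqref{iter} applies to $M(\sigma)=\max_{B(x,\sigma R)}F$ and gives $M(1)\le CD$. Now \eqref{P} follows from \eqref{grad}.

Put $N=\sup|\nabla F|/F$. By \eqref{nb}, $N\le C(1+\lambda)$, so we may assume $\lambda\le1$ and $N>0$. On $B(x,r)$ we have $F\le e^{Nr}F(x)$, so \eqref{P} gives $N\le C_0(1/r+\lambda re^{Nr})$. The choice $r=\max\{1,2C_0/N\}$ yields $N^2\le C\lambda$.
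\end{proof}

The last lemma is a perturbation argument of Cordes type. It rests on Lamberton's theorem \cite{La}: if $\mathcal A$ generates a symmetric sub-Markovian semigroup, $1<q<\infty$, and $\partial_t\phi=\mathcal A\phi+h$ on $(0,T)$ with $\phi(0)=0$, then $\|\mathcal A\phi\|_q\le C_q\|h\|_q$ in the space-time norms. By rescaling time and taking direct sums, $C_q$ may be chosen to depend on $q$ only. Below, $|E|$ is the product of Lebesgue measure and counting measure.

\begin{lemma}\label{pert}
For $\delta>0$ there are $\eps(\delta)\in(0,\frac12]$ and $c(\delta)>0$ with the following property. Let $r\ge1$ and $B=B(x,Ar)$. Let $a$ be continuous on $[0,4r^2]\times B$ with $|a-1|\le\eps(\delta)$, and let $E\subset[0,r^2]\times B(x,\theta r)$ satisfy $|E|\ge\delta r^2V(x,r)$. Then the solution of
\[
\partial_t\phi=aL_B\phi+1_E,\qquad\phi(0)=0,
\]
satisfies $0\le\phi\le r^2$, and $\phi(4r^2,\cdot)\ge c(\delta)r^2$ on $B(x,\theta r)$.
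\end{lemma}
\begin{proof}
The first assertion is the maximum principle. Put $V=V(x,r)$, $q=n+2$ and $\eps=\eps(\delta)$. If $C_q\eps\le1/2$, Lamberton's theorem gives $\|L_B\phi\|_q\le C(r^2V)^{1/q}$. We have
\[
\phi(4r^2)=\int_0^{4r^2}P^B_{4r^2-s}\big(1_E+(a-1)L_B\phi\big)\,ds .
\]
By Lemma \ref{kernel}, the first term contributes at least $c\delta r^2$ on $B(x,\theta r)$. The same lemma gives
\[
\|P^B_s\|_{\ell^q\to\ell^\infty}\le(\max p_s^B)^{1/q}\le C\big((r^2/s)^{n/2}/V\big)^{1/q},\quad s\le4r^2.
\]
By H\"older's inequality in $s$, the second term is at most $C\eps r^2$ in absolute value.
\end{proof}

\section{Monotonicity in time}
On $\R^N$, nonnegative solutions are unique without growth conditions \cite{DK}. We prove a discrete analogue. As in \cite{Pi}, we integrate the equation in time, and we combine this with the scaling argument of \cite{BC}.

Let $\chi(\sigma)$ be the multiple of $(\sigma(1-\sigma))^{m/(m-1)}$ with $\int_0^1\chi=1$. Then $|\chi'|\le C\chi^{1/m}$, so Jensen's inequality gives
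\begin{equation}\label{chi}
\int_0^1(|\chi'|+\chi)\,h\,d\sigma\le C\Big(\int_0^1\chi h^m\,d\sigma\Big)^{1/m},\quad h\ge0 .
\end{equation}
Let $u$ be a positive solution of \eqref{PME} and $t_0>0$. For finite $\Omega\subset X$, let $u_\Omega$ solve the PME in $\Omega$ for $t\ge t_0$, with $u_\Omega(t_0)=u(t_0)$ in $\Omega$ and $u_\Omega=0$ outside. By the comparison principle for cooperative systems, $u_\Omega$ increases with $\Omega$ and $u_\Omega\le u$.

\begin{proposition}\label{mono}
We have $u_\Omega\uparrow u$ on $[t_0,\infty)\times X$ as $\Omega\uparrow X$. Moreover, $t^{1/(m-1)}u(t,x)$ is nondecreasing in $t$.
\end{proposition}
\begin{proof}
The limit $\underline u\le u$ of the $u_\Omega$ solves the PME. Comparing $u_\Omega$ with $\lambda u_\Omega(t_0+\lambda^{m-1}(t-t_0))$, $\lambda\ge1$, shows that $(t-t_0)^{1/(m-1)}\underline u$ is nondecreasing. Since $t_0$ is arbitrary, it suffices to prove $u=\underline u$.

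In this proof, constants may depend on $u$ and on the time intervals, but not on $r\ge1$. Fix $o\in X$, and put $B_r=B(o,r)$ and $\gamma=2m/(m-1)$. For $t',s>0$ let $F=\int_0^1\chi(\sigma)u^m(t'+\sigma s)\,d\sigma$. Integration by parts and \eqref{chi} give $|LF|\le CF^{1/m}$. Hence $|L(F+r^\gamma)|\le Cr^{-2}(F+r^\gamma)$, and Lemma \ref{CY} yields $F\le Cr^\gamma$ on $B_r$. Thus, for every compact $J\subset(0,\infty)$,
\begin{equation}\label{growth}
\int_Ju^m(t,x)\,dt\le Cr^\gamma,\quad x\in B_r .
\end{equation}

Suppose that $u=\underline u$ on $[t_0,t_1]$, where $t_1\ge t_0$. It suffices to extend this identity beyond $t_1$. Apply \eqref{growth} to $\underline u$ on $[t,2t-t_0]$ and use the monotonicity of $\underline u$. For $t_0<t\le t_1+1$ we obtain
\[
\underline u^{m-1}\le Cr^2\omega(t)\ \text{ on }B_r,\qquad\omega(t)=(t-t_0)^{-(m-1)/m}.
\]
Note that $\omega$ is integrable. Let $\Theta(t)=\int_{t_1}^t(u^m-\underline u^m)$, so that $L\Theta=u-\underline u$. For $0<\delta\le1$ put $D(r)=\max_{B_r}\Theta(t_1+\delta)$. Then $D(r)\le Cr^\gamma$.

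Assume $D(3r)>0$, and let $\eta$ be the cut-off function for $B_r$. We claim that on $[t_1,t_1+\delta]\times B_{3r}$,
\[
\Theta<\overline\Theta:=D(3r)\Big(1-\eta+\eps+C^*\int_{t_1}^t\omega\Big)
\]
for every $\eps>0$, if $C^*$ is large. A first touching point would lie in $B_{2r}$ and have $t>t_1$. At this point
\[
u-\underline u=L\Theta\le L\overline\Theta\le CD(3r)r^{-2}\le Cr^{2/(m-1)} .
\]
Therefore $u^{m-1}\le Cr^2\omega$ and $\partial_t\Theta\le mu^{m-1}(u-\underline u)\le C\omega D(3r)$. For large $C^*$ this contradicts $\partial_t\Theta\ge\partial_t\overline\Theta$.

It follows that $D(r)\le C^*D(3r)\int_{t_1}^{t_1+\delta}\omega$. For small $\delta$ this gives $D(r)\le3^{-\gamma-1}D(3r)$ for all $r\ge1$. Since $D(r)\le Cr^\gamma$, iteration yields $D=0$.
\end{proof}

\begin{remark}\label{bdd}
On any graph of bounded geometry, the PME is a locally Lipschitz ordinary differential equation in $\ell^\infty$. Bounded nonnegative data therefore have a unique global bounded solution, and bounded sub- and supersolutions can be compared. Mass is conserved, and the solution is positive for $t>0$ unless the datum vanishes.

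In the setting of Proposition \ref{mono}, the bounded solution with datum $\min\{u(t_0),j\}$ is the limit of its own Dirichlet approximations. So it lies between $u_\Omega$ and $u$ for large $j$, and converges to $u$ as $j\to\infty$. Consequently, if \eqref{AB} holds for all bounded positive solutions, then it holds for all positive solutions.
\end{remark}

\section{Aronson-B\'enilan estimate}
\begin{theorem}\label{thmAB}
Assume {\rm(VD)} and {\rm(G)}, and let $m>1$. There is $\alpha\in(0,1)$, depending only on $m,K,C_D,C_G$, such that every positive solution of \eqref{PME} satisfies
\[
-\Big(Lv+\alpha\frac{\tP(v)}{(m-1)v}\Big)\le\frac{\alpha}{(m-1)t}\quad\text{in }(0,\infty)\times X .
\]
Equivalently, \eqref{DH} holds with $\mu=\alpha$.
\end{theorem}

We derive this from the following statement in self-similar variables.

\begin{proposition}\label{key}
Let $\kappa>0$ and $o\in X$. Let $U>0$ be smooth in $\tau$ on $(-\infty,0]\times X$, with $U(0,o)=1$ and
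\[
w:=m\,\partial_\tau U=LU^m+\kappa U\ge0 .
\]
Then $w_0:=w(0,o)$ satisfies $w_0\ge c\big(\kappa+\sum_yk(o,y)\psi(U(0,y))\big)$.
\end{proposition}

\begin{proof}
We have $\kappa+\sum_yk(o,y)\psi(U(0,y))\le w_0+\frac m{m-1}K$. So we may assume $w_0\le c_*$, where the small constant $c_*\le1$ is chosen last. Then $\kappa\le K+1$.

Put $f=U^m$, $a=U^{m-1}$ and $g=\partial_\tau f=aw\ge0$. Since $a$ is nondecreasing in $\tau$,
\begin{equation}\label{eqs}
\partial_\tau w=Lg+\tfrac\kappa mw\ge Lg,\qquad\partial_\tau g\ge aLg,\qquad\partial_\tau f\ge aLf .
\end{equation}
Note that $|a-1|\le|f-1|$. We write $B_r=B(o,r)$.

\emph{Step 1: Time averages.} Let $I=[\tau',\tau'']\subset(-\infty,0]$ with $|I|\ge1/(K+1)$, and put $F_I=\int_0^1\chi(\sigma)f(\tau'+\sigma|I|)\,d\sigma$. Integration by parts and \eqref{chi} give $|LF_I|\le C(|I|^{-1}+\kappa)(F_I+1)$. By Lemma \ref{CY},
\begin{equation}\label{avg}
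|\nabla F_I|\le C|I|^{-1/2}(F_I+1),
\end{equation}
where $C$ also depends on an upper bound for $\kappa|I|$. We have $f(\tau')\le F_I\le f(\tau'')$ and $F_I(o)\le1$. Summing \eqref{avg} along a shortest path therefore gives
\begin{equation}\label{pre}
f(\tau',x)\le f(\tau'',o)+e_I(x),\qquad f(\tau',o)\le f(\tau'',x)+e_I(x),
\end{equation}
where $e_I(x)=2\big(\exp(Cd(o,x)/\sqrt{|I|})-1\big)$. In particular, $e_I(x)\le Cd(o,x)/\sqrt{|I|}$ on $B_{\sqrt{|I|}}$.

\emph{Step 2: There is a constant $T$ such that $f(-T/\kappa,o)\le1/2$.} Put $\ell=\kappa^{-1/2}$, and suppose that $f(-T\ell^2,o)>1/2$ for some $T>2$. Let $r=\Lambda\ell\ge1$ with a large $\Lambda$, and put $B=B_{Ar}$, $B'=B_{\theta r}$ and $J(\tau)=\av{U(\tau)}{B'}$. We use \eqref{pre} with $|I|=\ell^2$. For $\tau\in[-(T-1)\ell^2,-\ell^2]$ it gives $U\le C_\Lambda$ on $B$ and $U\ge c$ on $B_{c\ell}$. Hence $J(\tau)\ge c_\Lambda>0$.

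Let $[\tau_1,\tau_2]$ be a subinterval of length $S\ell^2$, and let $F$ be the ordinary mean of $f$ over it. Then $-LF\ge\kappa(U(\tau_1)-mC_\Lambda/S)$ on $B$. By Lemma \ref{kernel}, on $B'$ we have
\[
f(\tau_2)\ge F\ge\int_0^{4r^2}P_t^B(-LF)\,dt\ge c\Lambda^2J(\tau_1)-C'_\Lambda/S .
\]
Fix $\Lambda$ with $c\Lambda^2\ge3$, and then $S$ with $C'_\Lambda/S\le c_\Lambda$. We get $2J(\tau_1)\le\min_{B'}f(\tau_2)\le1$. As $z^{1/m}\ge z$ on $[0,1]$, also $J(\tau_2)\ge2J(\tau_1)$. Using $j=\lfloor(T-2)/S\rfloor$ consecutive subintervals, we find $2^jc_\Lambda\le1$. This bounds $T$.

\emph{Step 3: A stopping scale.} Let $\eps\in(0,1/2)$ be a small constant, to be fixed in Step 6. Until then, constants do not depend on $\eps$ unless this is indicated. By Step 2 there is $s_*>0$ with
\[
f(-s_*,o)=1-\eps,\qquad\kappa s_*\le T .
\]
From now on Step 1 is used only with $|I|\le s_*$, so its constants are uniform.

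At $o$ we have $a\le1$, hence $\partial_\tau w\ge-Kw$ and $1-f(-s,o)\le se^{Ks}w_0$. In particular, $s_*$ is as large as we please if $c_*$ is small. For $y\sim o$, \eqref{eqs} gives $g(\tau,y)\le K(\partial_\tau w+Kg)(\tau,o)$. Integrating, we obtain
\begin{equation}\label{bottom}
0\le f(0,y)-f(-s,y)\le C(1+se^{Ks})\,w_0,\quad y\in B_1,\ s>0 .
\end{equation}
Moreover, \eqref{pre} and monotonicity give
\begin{align}
f&\ge1-C_1\eps&&\text{on }[-s_*/2,0]\times B_{\eps\sqrt{s_*}},\label{lower}\\
f(\tau,x)&\le1+Cd(o,x)/\sqrt s&&\text{for }\tau\le-s,\ x\in B_{\sqrt s},\ 1\le s\le s_* .\label{upper}
\end{align}

\emph{Step 4: A backward estimate for $w$.} We show that there are constants $s_0,\beta_1>0$ such that, for small $\eps$ and $s_0\le s\le\eps^2s_*/A^2$,
\begin{equation}\label{back}
\av{w(-s)}{B_{\beta_1\sqrt s}}\le Cw_0,\qquad\tfrac12\le a(-s,\cdot)\le2\ \text{ on }B_{\beta_1\sqrt s}.
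\end{equation}
Write $s=4r^2$ and $\rho=\beta r$, where $\beta\le1/(2A)$. Put $s_0=4/\beta^2$, so that $\rho\ge1$, and $\beta_1=\theta\beta/2$. Let
\[
Q=[-s+3\rho^2,-s+4\rho^2]\times B_{\theta\rho}.
\]
Then $|Q|/2\ge\delta_0\rho^2V(o,\rho)$, with a constant $\delta_0$ independent of $\beta$. By \eqref{lower} and \eqref{upper}, we can fix $\beta$ so that for all small $\eps$,
\[
|a-1|\le\eps(\delta_0)\quad\text{on }[-s,-s+4\rho^2]\times B_{A\rho}.
\]
This gives the second part of \eqref{back}. Let $\bar w$ be a median of $w$ on $Q$. Thus $E_-=Q\cap\{w\le\bar w\}$ and $E_+=Q\cap\{w\ge\bar w\}$ both have measure at least $|Q|/2$.

Let $\phi$ solve $-\partial_\tau\phi=aL_{B_{A\rho}}\phi+1_{E_-}$ backwards in time from $\phi(-s+4\rho^2)=0$. Outside $B_{A\rho}$ we have $L\phi\ge0$. So \eqref{eqs} gives
\[
\frac d{d\tau}\sum w\phi\ge\sum gL\phi+\sum w\,\partial_\tau\phi\ge-\sum w1_{E_-}.
\]
Hence $\sum(w\phi)(-s)\le\bar w|Q|$. By Lemma \ref{pert}, $\phi(-s)\ge c\rho^2$ on $B_{\theta\rho}$. Therefore $\av{w(-s)}{B_{\theta\rho}}\le C\bar w$.

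It remains to show $\bar w\le Cw_0$, and we may assume $\bar w>0$. We have no upper bound for $a$ near $\tau=0$, and we compensate for this by adding a multiple of $f$ to $g$. Choose a constant $\delta_1$ with $|Q|/2\ge\delta_1r^2V(o,r)$, and put $\eps_1=\eps(\delta_1)$ and $c_1=\min\{c(\delta_1),1\}$. We require $C_1\eps\le c_1\eps_1/2$. Define
\[
h=\frac{2g}{\bar w}+\frac{f-1+C_1\eps}{\eps_1},\qquad\tilde a=\min\{a,1+\eps_1\}.
\]
On $[-s,0]\times B_{2Ar}$, \eqref{lower} and \eqref{eqs} give $h\ge0$, $\partial_\tau h\ge aLh$ and $|\tilde a-1|\le\eps_1$. Furthermore, $h\ge1$ on $E_+$ and wherever $\tilde a\ne a$.

Let $\tilde\phi$ solve $\partial_\tau\tilde\phi=\tilde aL_{B_{Ar}}\tilde\phi+1_{E_+}$ with $\tilde\phi(-s)=0$, and put $z=\tilde\phi/r^2-h$. Where $z>0$ we have $h<1$, and therefore $\partial_\tau z\le aLz$ almost everywhere on this set. Also $z\le0$ at $\tau=-s$ and on the outer boundary of $B_{Ar}$. By the maximum principle, $z\le0$. At $(0,o)$, Lemma \ref{pert} now gives
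\[
c_1\le h(0,o)\le\frac{2w_0}{\bar w}+\frac{c_1}2 .
\]
This proves \eqref{back}.

\emph{Step 5: From means to pointwise bounds.} Put $s_1=\max\{2s_0,16/\beta_1^2\}$ and $s_2=\eps^2s_*/(8A^2)$. For small $c_*$ we have $s_2\ge s_1$. We claim that for $s_1\le s\le s_2$ and $R=\beta_1\sqrt s/4$,
\begin{equation}\label{osc}
f(-s,x)-f(-4s,x)\le Csw_0,\quad x\in B_R .
\end{equation}
By \eqref{back}, we have $\frac12\le a\le2$ on $[-8s,-s/2]\times B_{2R}$, and the mean of $f(-s/2)-f(-8s)$ over $B_{2R}$ is at most $Csw_0$. For $\sigma\in[1,2]$ let
\[
I_\sigma=[-4\sigma s,-s/\sigma],\qquad M(\sigma)=\max_{B_{\sigma R}}\int_{I_\sigma}g\,d\tau .
\]
Given $\sigma<\sigma'$, choose a Lipschitz function $\zeta$ with $1_{I_\sigma}\le\zeta\le1_{I_{\sigma'}}$ and $|\zeta'|\le4/((\sigma'-\sigma)s)$. By \eqref{eqs}, $H=\int\zeta g\,d\tau$ satisfies $LH=-\int(\zeta'+\frac\kappa m\zeta)w\,d\tau$. Since $w\le2g$ and $\kappa s\le T$, on $B_{\sigma'R}$ we get
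\[
0\le H\le M(\sigma'),\qquad|LH|\le\frac{CM(\sigma')}{(\sigma'-\sigma)s}.
\]
Apply \eqref{mv} at the points of $B_{\sigma R}$, with radius $(\sigma'-\sigma)R$ and a small constant in place of $\eps$. This yields $M(\sigma)\le\frac12M(\sigma')+C(\sigma'-\sigma)^{-n}sw_0$. So \eqref{osc} follows from \eqref{iter}.

Summing \eqref{osc} over $s,s/4,s/16,\dots$ and using \eqref{bottom} for the last bounded time interval, we also obtain
\begin{equation}\label{vert}
1-f(-4s,o)\le Csw_0,\quad s_1\le s\le s_2 .
\end{equation}

\emph{Step 6: A lower bound for $w_0$.} Let $s=s_2$ and $\rho=\eps^2\sqrt s$, where $\eps^2\le\beta_1/4$. Let $\varphi\ge0$ be the first Dirichlet eigenfunction of $B_\rho$, with $\sum\varphi=1$ and eigenvalue $\lambda$. Then $L\varphi\ge-\lambda\varphi$ on $X$. Testing with $(\rho-d(o,\cdot))_+$ and using (VD) gives $\lambda\le C/\rho^2$, so $\lambda s_*\le C_\eps$.

By \eqref{upper}, $a\le C$ on $(-\infty,-s]\times B_\rho$. Thus $W=\sum w\varphi$ satisfies $W'\ge-C\lambda W$ for $\tau\le-s$. By \eqref{osc}, $\int_{-4s}^{-s}W\le Csw_0$. It follows that $W\le C_\eps w_0$ on $[-2s_*,-4s]$, and hence
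\[
\sum\varphi\,\big(f(-s)-f(-2s_*)\big)\le C_\eps s_*w_0 .
\]
Choose $y\in B_\rho$ with $f(-s,y)-f(-2s_*,y)\le C_\eps s_*w_0$. We combine \eqref{vert} with \eqref{pre} for the intervals $[-2s,-s]$ and $[-2s_*,-s_*]$:
\begin{align*}
1-Csw_0&\le f(-2s,o)\le f(-s,y)+C\eps^2\le f(-2s_*,y)+C\eps^2+C_\eps s_*w_0\\
&\le f(-s_*,o)+C\eps^2+C_\eps s_*w_0=1-\eps+C\eps^2+C_\eps s_*w_0 .
\end{align*}
We now fix $\eps$ so small that $C\eps^2\le\eps/2$ and all earlier requirements hold. Then
\begin{equation}\label{w0}
w_0\ge c/s_*\ge c\kappa/T .
\end{equation}

\emph{Step 7: The gradient.} Write $F_s=F_{[-2s,-s]}$, and let $s_1\le s\le s_2$. On $B_R$, with $R=\beta_1\sqrt s/4\ge1$, \eqref{osc} gives $0\le F_s-F_{2s}\le Csw_0$ and
\[
|L(F_s-F_{2s})|\le\frac Cs\int_{-4s}^{-s}w\,d\tau+\kappa\big(U(-s)-U(-4s)\big)\le Cw_0 .
\]
By \eqref{grad}, $|\nabla(F_s-F_{2s})|(o)\le C\sqrt s\,w_0$. Choose $j\ge0$ with $2^{-j}s\in[s_1,2s_1)$ and write
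\[
f(0)=\big(f(0)-F_{2^{-j}s}\big)+\sum_{i=1}^j\big(F_{2^{-i}s}-F_{2^{1-i}s}\big)+F_s .
\]
Using \eqref{bottom} for the first term and \eqref{avg} for the last, we find
\[
|\nabla f|(0,o)\le C\big(\sqrt s\,w_0+1/\sqrt s\big).
\]
By \eqref{w0}, $s=c/w_0$ is at most $s_2$ for a suitable $c$, and it is at least $s_1$ if $c_*$ is small. Thus $|\nabla f|(0,o)\le C\sqrt{w_0}\le1/2$ for small $c_*$. For $y\sim o$ it follows that $\psi(U(0,y))\le C(f(0,y)-1)^2\le Cw_0$. Together with \eqref{w0}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAB}]
Fix $(t_0,o)$ and put $u_0=u(t_0,o)$. Define
\[
U(\tau,x)=\Big(\frac t{t_0}\Big)^{\frac1{m-1}}\frac{u(t,x)}{u_0},\qquad t=t_0\exp\Big(\frac{\tau}{mt_0u_0^{m-1}}\Big).
\]
Then $m\partial_\tau U=LU^m+\kappa U$ with $\kappa=u_0^{1-m}/((m-1)t_0)$, and $\partial_\tau U\ge0$ by Proposition \ref{mono}. At $(t_0,o)$ we have
\[
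u_0^{m-1}w_0=\frac{\partial_tv}{(m-1)v}+\frac1{(m-1)t_0}.
\]
By \eqref{psi}, Proposition \ref{key} therefore says that $\partial_tv+v/t\ge c\,(v/t+\tP(v))$ at $(t_0,o)$. We may assume $c<1$, and take $\alpha=1-c$.
\end{proof}

\begin{remark}
On a finite connected graph even $\alpha=0$ is admissible, with a constant $d$ depending on the graph. Let $\bar u$ be the conserved mean, so that $\max u\asymp\bar u$, and let $Y=\sum(u-\bar u)^2$. Then
\[
Y'\le-c\sum_{x\sim y}\big(u(x)^{\frac{m+1}2}-u(y)^{\frac{m+1}2}\big)^2\le-c\,\bar u^{m-1}Y .
\]
Hence $\max v-\min v\le C\bar u^{m-1}e^{-c\bar u^{m-1}t}\le C/t$. For such graphs, the curvature condition in \cite[Theorem 5.1]{KZ} thus serves only to determine the constant.
\end{remark}

\section{Harnack inequality}
In this section (VD) and (G) are no longer standing assumptions. The first lemma is essentially \cite[Theorem 6.3]{KZ}. The short argument is as in \cite[Lemma 3.1]{DLZ}.

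\begin{lemma}\label{harn}
If a positive solution satisfies \eqref{DH} with $\alpha<1$ and $\mu\ge0$, then it satisfies \eqref{H} with $C=C(m,K,\alpha)$.
\end{lemma}
\begin{proof}
For $0\le r\le1$ we have $\psi(r)\ge c(1-r^{m-1})^2$. Hence $\tP(v)(x)\ge c(v(x)-v(y))_+^2$ for $x\sim y$. So $z=t^\mu v$ is nondecreasing in $t$, and $\partial_tz(t,x)\ge ct^{-\mu}(z(t,x)-z(t,y))_+^2$.

Let $e(t)=z(t,x)-z(t_2,y)$. If $e(t_1)>0$, then $e'\ge ct_2^{-\mu}e^2$ on $[t_1,t_2]$. Therefore $e(t_1)\le Ct_2^\mu/(t_2-t_1)$, which is \eqref{H} for neighbours. In general, divide $[t_1,t_2]$ into $d(x_1,x_2)$ equal parts and sum along a shortest path.
\end{proof}

\begin{theorem}\label{thmEq}
For a connected graph of bounded geometry the following are equivalent.
\begin{enumerate}
\item[(i)] {\rm(VD)} and {\rm(G)} hold.
\item[(ii)] For every $m>1$ there are $\alpha,\mu\in[0,1)$ such that all positive solutions of \eqref{PME} satisfy the Aronson-B\'enilan estimate \eqref{DH}.
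\item[(iii)] For some $m>1$ there are $\mu\in[0,1)$ and $C$ such that all bounded positive solutions of \eqref{PME} satisfy the Harnack inequality \eqref{H}.
\end{enumerate}
Moreover, {\rm(G)} already follows if {\rm(iii)} holds with an arbitrary $\mu\ge0$.
\end{theorem}
\begin{proof}
Theorem \ref{thmAB} and Lemma \ref{harn} give (i)$\Rightarrow$(ii)$\Rightarrow$(iii). Assume (iii). Constants now depend on $K$ and on the data in (iii).

\emph{Proof of {\rm(G)}, for any $\mu\ge0$.} For $M,\lambda>0$ let
\[
N(M,\lambda)=\sup\{\|\nabla\phi\|_\infty:\|\phi\|_\infty\le M,\ \|L\phi\|_\infty\le\lambda\}\le2M .
\]
Let $\|\phi\|_\infty\le1$ and $\|L\phi\|_\infty\le\lambda$. Let $u$ be the bounded solution for which $f=u^m$ has initial value $2+\phi$. Then $1\le f\le3$. For $t\le1/(8m\lambda)$, the functions $(f(0)\pm4m\lambda t)^{1/m}$ are a super- and a subsolution. Hence $|f(t)-f(0)|\le4m\lambda t$ for such $t$.

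Let $s=\vartheta/\lambda$ with $\vartheta\le1/(16m)$, and put $\phi_1=\frac1s\int_s^{2s}f\,dt$ and $\phi_2=2+\phi-\phi_1$. Since $L\phi_1=(u(2s)-u(s))/s$, we have
\[
\|\phi_2\|_\infty\le C\vartheta,\qquad\|L\phi_2\|_\infty\le C\lambda .
\]
If $s\ge1$, $x\sim y$ and $t\in[s,2s]$, then \eqref{H} gives $f(t,x)\le f(t+\sqrt s,y)+C/\sqrt s$. Averaging in $t$ yields $\|\nabla\phi_1\|_\infty\le C/\sqrt s$. For $s<1$ this bound is trivial. By homogeneity,
\[
N(M,\lambda)\le C_2\sqrt{M\lambda/\vartheta}+N(C_2\vartheta M,C_2\lambda),
\]
with $C_2\ge1$ independent of $\vartheta$. Fix $\vartheta$ with $C_2^2\vartheta\le1/4$ and iterate. We obtain $N(M,\lambda)\le2C_2\sqrt{M\lambda/\vartheta}$, which is (G).

\emph{Proof of {\rm(VD)}.} Fix $x$, and put $D(r)=V(x,2r)/V(x,r)$ and $j=\lfloor\log_2D(r)\rfloor+1$. Among the radii $r_i=r+ir/j$ there is an index $0\le i<j$ with $V(x,r_{i+1})\le2V(x,r_i)$. The test function $\min\{1,(r_{i+1}-d(x,\cdot))_+j/r\}$ shows that the first Dirichlet eigenvalue of $B(x,2r)$ is at most $\lambda=2Kj^2/r^2$. Let $\varphi\ge0$ be the eigenfunction, with $\max\varphi=\varphi(z)=1$.

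Let $u$ be the bounded solution with datum $1_{B(x,2r)}$. The function $e^{-\lambda t}\varphi^{1/m}$ is a subsolution, so $u(t_1,z)\ge1/e$ at $t_1=1/\lambda$. For $y\in B(x,4r)$ and $\Lambda\ge2$, \eqref{H} gives
\[
c\le\Lambda^\mu v(\Lambda t_1,y)+Cj^2\Lambda^{\mu-1}.
\]
Since $\mu<1$, we may take $\Lambda=(C'j^2)^{1/(1-\mu)}$ with $C'$ large. This gives $u(\Lambda t_1,\cdot)\ge cj^{-b}$ on $B(x,4r)$, with a constant $b$. By conservation of mass,
\[
D(2r)\le C\big(1+\log_2D(r)\big)^b .
\]
Choose $D_0$ so large that $D\le D_0$ on $(0,1]$ and $C(1+\log_2D_0)^b\le D_0$. By induction, $D\le D_0$ everywhere.
\end{proof}

\begin{corollary}
For every $m>1$, the estimates \eqref{DH} and \eqref{H} hold with some $\alpha,\mu<1$ on all graphs in Example \ref{ex}. A Cayley graph of a finitely generated group has this property if and only if the group has polynomial growth.
\end{corollary}
\begin{proof}
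Apply Theorem \ref{thmEq}, and note that (VD) implies polynomial growth.
\end{proof}

\section{The lattice $\Z$}
Let $Lf(x)=f(x+1)-2f(x)+f(x-1)$ on $\Z$. We ask when one can take $\alpha=0$.

\subsection{A positive result for $m\le4/3$}
Put $p=m/(m-1)$. In terms of the pressure, the condition $CD_m(0,d)$ of \cite[Definition 3.1]{KZ} requires
\[
\frac{(m-1)^2}{m}\,L\big(v^{2-p}Lv^p\big)(x)\ge\frac1d\big(Lv(x)\big)^2
\]
whenever $v>0$ and $-Lv$ has a positive local maximum at $x$.

\begin{theorem}\label{thmPos}
Let $1<m\le4/3$ and $d=m/(m-1)^2$. Then $\Z$ satisfies $CD_m(0,d)$, and every positive solution of the PME on $\Z$ satisfies $-Lv\le d/t$.
\end{theorem}
\begin{proof}
Here $p\ge4$. By symmetry and homogeneity we may assume $x=0$, $v(\pm1)=1\pm\delta$ with $0\le\delta<1$, and $v(0)=1+e$. Thus $-Lv(0)=2e>0$. The maximum property means $v(\pm2)\ge1\pm2\delta-3e$. So $L(v^{2-p}Lv^p)(0)$ is at least
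\begin{align*}
D(e)=\sum_\pm\Big[&(1\pm\delta)^{2-p}\big((1+e)^p+(1\pm2\delta-3e)_+^p\big)-2(1\pm\delta)^2\\
&-2(1+e)^{2-p}(1\pm\delta)^p\Big]+4(1+e)^2 .
\end{align*}
We show that $D(0)\ge0$, $D'(0)\ge0$ and $D''\ge8$. Then $D(e)\ge4e^2$, which is $CD_m(0,d)$.

\emph{The value at $0$.} Let $\phi(r)=r_+^p$ and
\[
H(y,\delta,w)=y^2\Big[\phi\Big(1+\frac{w/2+\delta}y\Big)+\phi\Big(1+\frac{w/2-\delta}y\Big)-2\Big].
\]
Then $D(e)=H_1+H_{-1}-2H_0$, where $H_j=H(1+j\delta+e(1-j^2),\,\delta-2je,\,-2e)$. By Taylor's formula,
\[
H(y,\delta,0)=\delta^2\Omega(\delta/y),\qquad\Omega(r)=\int_0^1(1-s)\big[\phi''(1+sr)+\phi''(1-sr)\big]ds .
\]
Since $\phi''$ is convex, $\Omega$ is convex and nondecreasing on $[0,\infty)$. Hence $H(y,\delta,0)$ is convex and nonincreasing in $y$. In particular, $D(0)\ge0$.

\emph{The first derivative.} Put $\Pi_\pm(r)=\int_0^1[\phi''(1+sr)\pm\phi''(1-sr)]\,ds$ and $r_j=\delta/(1+j\delta)$. At $w=0$ we have $\partial_\delta H=\delta\Pi_+(\delta/y)$, $\partial_wH=py+\frac\delta2\Pi_-(\delta/y)$ and $\partial_yH\le0$. Therefore
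\[
D'(0)\ge\delta\int_{r_0}^{r_{-1}}(2\Pi_+'-\Pi_-')\,dr+\delta\int_{r_1}^{r_0}(2\Pi_+'+\Pi_-')\,dr .
\]
Let $b_0=\phi'''(1)$. As $p\ge4$, we have $\phi'''(1+t)\ge b_0(1+t)$ and $\phi'''(1-t)\le b_0(1-t)_+$ for $t\ge0$. Hence
\begin{align*}
(2\Pi_+'-\Pi_-')(r)&=\int_0^1s\big[\phi'''(1+sr)-3\phi'''(1-sr)\big]ds\ge b_0\big(\tfrac43\delta-1\big),&&r\ge\delta,\\
(2\Pi_+'+\Pi_-')(r)&=\int_0^1s\big[3\phi'''(1+sr)-\phi'''(1-sr)\big]ds\ge b_0\big(1+\tfrac43r\big),&&r\le\delta .
\end{align*}
The first interval of integration has length $\delta^2/(1-\delta)$. The second has length $\delta^2/(1+\delta)$ and midpoint at least $3\delta/4$. So the two integrals are at least $-b_0\delta^2$ and $b_0\delta^2$, respectively, and $D'(0)\ge0$.

\emph{The second derivative.} Put $P=p-2\ge2$, $a=\frac{1+\delta}{1+e}$, $b=\frac{1-\delta}{1+e}$ and $z=(3a+b-3)/a^2$. Differentiation shows that $(D''-8)/(p-1)$ is the sum of
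\[
a^P\Big[(P+2)\big((ab)^{-P}+9z_+^P\big)-2Pa^2\Big]
\]
and the same expression with $a$ and $b$ exchanged. We show that the bracket is nonnegative for all $a,b>0$ with $\eta=2-a-b\ge0$. Note that
\[
1-ab=(a-1)^2+a\eta,\qquad1-z=\big((a-1)^2+\eta\big)/a^2 .
\]
If $a\le1$, then $1-z\le(1-ab)/a^3$. With $y=P(1-ab)\ge0$, Bernoulli's inequality gives
\[
(ab)^{-P}+9z_+^P\ge1+y+9(1-y/a^3)_+\ge1+a^3\ge2a^2 .
\]
If $1\le a^2\le3$, then $z\ge ab$, and the left-hand side is at least $6\ge2a^2$. If $3<a^2<4$, then $ab<1/2$, so $(ab)^{-P}\ge2^P\ge8P/(P+2)$. In each case the bracket is nonnegative.

Finally, $CD_m(0,d)$ passes from $\Z$ to all cycles. By \cite[Corollary 5.2]{KZ}, that is, \eqref{AB} with $\alpha=0$ on finite graphs, periodic positive solutions satisfy $-Lv\le d/t$. Bounded positive data are pointwise limits of uniformly bounded periodic data. By the Arzel\`a-Ascoli theorem and uniqueness, the corresponding solutions converge. So the estimate holds for bounded solutions, and by Remark \ref{bdd} for all positive solutions.
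\end{proof}

\begin{remark}
As $\delta\to0$, we have $D(0)=12\binom p4\delta^6+O(\delta^8)$, which is negative for $2<p<3$. Taking $e>0$ small shows that $CD_m(0,d)$ fails on $\Z$ for $3/2<m<2$ and every $d$. For $m\ge2$ this is \cite[Remark 4.5]{KZ}.
\end{remark}

\subsection{A negative result for $m\ge2$}
For $m\ge2$ the estimate itself fails, and not only the sufficient condition.

\begin{theorem}\label{thmNeg}
Let $m\ge2$. There are $\alpha_0>0$ and a positive solution of the PME on $\Z$ such that
\[
\limsup_{t\to\infty}\ \sup_{x\in\Z}\ \Big[-\Big(Lv+\alpha_0\frac{\tP(v)}{(m-1)v}\Big)(t,x)\Big]>0 .
\]
Hence, if $\alpha\le\alpha_0$, there is no $d$ for which \eqref{AB} holds for all bounded positive solutions on $\Z$. The same is true on $\Z^N$.
\end{theorem}
\begin{proof}
Put $\beta=1/(m-1)\le1$, $\nu=\beta+1=m\beta$ and $\xi=x+\nu t$. We construct $u=LN$ from a solution of
\begin{equation}\label{dual}
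\partial_tN=(LN)_+^m
\end{equation}
which stays close to the continuous travelling wave $N_0=\xi_+^{\beta+2}/((\beta+1)(\beta+2))$. We have
\[
\partial_tN_0=\xi_+^{\nu},\qquad u_0:=LN_0=\int_{-1}^1(1-|s|)(\xi+s)_+^\beta\,ds .
\]
Thus $u_0=0$ for $\xi\le-1$, and $u_0\le\xi^\beta$ for $\xi\ge1$ by concavity. As $\xi\to\infty$, $u_0=\xi^\beta+O((1-\beta)\xi^{\beta-2})$. In particular $u_0^m-\xi_+^\nu\to0$.

\emph{Construction.} Choose a continuous nonincreasing function $b>0$ on $[-2,\infty)$, constant on $[-2,0]$, with $b\ge|u_0^m-\xi_+^\nu|$ and $b(\xi)\to0$. For $\xi\le-2$ put $b(\xi)=b(-2)e^{\delta(\xi+2)}$. Let $\Phi(\xi)=\int_{-\infty}^\xi b$, so that $\Phi=o(\xi)$ as $\xi\to\infty$. For $\xi\ge-1$ we have $L\Phi\le0$. For $\xi\le-1$ we have $0\le L\Phi\le3\delta b$, hence $(L\Phi)^m\le b$ if $\delta$ is small. It follows that $N_0+\Phi$ is a supersolution and $N_0-\Phi$ a subsolution of \eqref{dual}.

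Solve \eqref{dual} for $|x|\le j$, with initial and exterior values $N_0$, and let $j\to\infty$ along a subsequence. We obtain a solution on $[0,\infty)\times\Z$ with $N=N_0$ at $t=0$ and
\begin{equation}\label{trap}
|N-N_0|\le\Phi(\xi).
\end{equation}
The function $u=LN$ solves $\partial_tu=Lu_+^m$ and $u(0)=u_0\ge0$. Since $\partial_tu\ge0$ wherever $u\le0$, we have $u\ge0$. As $u(0,x)>0$ for $x\ge0$, it follows that $u>0$ for $t>0$.

The translates $N(t+j/\nu,x-j)$ also satisfy \eqref{trap}. A subsequence converges locally uniformly to a solution of \eqref{dual} on $\R\times\Z$ satisfying \eqref{trap}. It suffices to show that the pressure of this limit has $Lv<0$ at some point. At such a point $v>0$, so the first assertion follows by continuity, for small $\alpha_0$.

\emph{The limiting pressure is not convex.} Denote the limit again by $N$, and put $u=LN$ and $E=N-N_0$. Suppose that $Lv\ge0$ everywhere. For fixed $t$, the sequence $u^{m-1}-\xi$ is convex, so it has a limit in $[-\infty,\infty]$ as $x\to\infty$. If this limit were nonzero, then $LE=u-u_0$ would have a fixed sign and modulus at least $c\xi^{\beta-1}$ for large $x$. Summing twice would give $|E|\ge c\xi^{\beta+1}$, contradicting \eqref{trap}. So the limit is zero, and convexity gives
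\[
u\ge\xi_+^\beta\quad\text{on }\R\times\Z .
\]

This has two consequences. First, $LE\ge0$ for $\xi\ge1$, while $E=o(\xi)$. So at the times $t_i=i/\nu$, the sequence $E(t_i,\cdot)$ is nonincreasing on $x\ge-i$. Second, $u$ is bounded on $\{\xi\le1\}$ by \eqref{trap}, so $\partial_tu\ge(\xi+1)_+^\nu-Cu$ there. Integrating in time from $\xi=-1$ gives $u\ge c>0$ for $0\le\xi\le1$. As $\partial_tE=u^m-\xi_+^\nu\ge0$, there is $c'>0$, independent of $i$, with
\[
E(t_{i+1},-i-1)\ge E(t_{i+1},-i)=E(t_i,-i)+\int_{t_i}^{t_{i+1}}(u^m-\xi^\nu)(t,-i)\,dt\ge E(t_i,-i)+c' .
\]
This contradicts $|E(t_i,-i)|\le\Phi(0)$.

The assertion about bounded solutions follows from $\tP\ge0$ and Remark \ref{bdd}. On $\Z^N$, consider solutions that depend on one coordinate only.
\end{proof}

\end{document}
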